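\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{kitaev}{Factorization theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Dimension-Free Stability of the Markov Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Markov gap of a bipartite quantum state is the amount by which its reflected entropy exceeds its mutual information.
The states with zero gap are known explicitly.
We show that every state with gap $h$ is within trace distance $O(h^c)$ of one of them, where neither $c>0$ nor the implied constant depends on the dimensions.
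More generally, a pure state of four parties on a ring that is approximately Markov at every party is close to one that is exactly Markov at every party.
\end{abstract}

\section{The Markov gap stability problem}
Let two parties share a mixed quantum state.
In the simplest situation, their correlation has only two sources: a classical label that both can read, and a pure entangled state that depends on the label.
Everything else that they hold is local noise.
Zou, Siva, Soejima, Mong, and Zaletel proved that a single number recognizes this situation \cite{zou}.
A state has this form exactly when its Markov gap vanishes, and its purifications are then called sums of triangle states.

In applications the gap is rarely exactly zero, and each party may hold a very large system.
Must a state with a small gap be close to a state of this simple form, no matter how large the systems are?
We prove that it must.

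The Markov gap is used to detect tripartite entanglement in holography \cite{akers,hps}, in spin chains \cite{zou}, and in topological phases \cite{siva}.
Hayden, Parrikar, and Sorce observed that a small gap implies the existence of good recovery maps \cite{hps,fr}.
This does not provide a nearby state with zero gap, and compactness provides one only with an error that depends on the dimensions.
To our knowledge, no dimension-free bound was known.

The exact proof does not extend directly.
It uses the structure theorem for quantum Markov chains \cite{hjpw}, which is unstable: a state can have arbitrarily small conditional mutual information and remain at constant distance from every Markov chain \cite{ilw,csw}.
We show that the two Markov conditions encoded by the gap are stable when they are imposed together.

\subsection{Notation}
Hilbert spaces are finite-dimensional, logarithms are natural, and identity tensor factors are omitted.
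Write $[v]=|v\rangle\langle v|$ and $\Ad U(X)=UXU^*$.
Spectral projections are written $\one[W>a]$.
All implied constants are universal.

We use three standard facts \cite{watrous,ksw}.
\begin{itemize}
\item \emph{Uhlmann's theorem.} If $\|\rho-\sigma\|_1\le\delta$, an isometry on the purifying system takes a given purification of $\rho$ to within $\sqrt\delta$ of a given purification of $\sigma$, provided that the second purifying space is at least as large as the first.
\item \emph{Gentle measurement.} For a state $\sigma$ and a projection $P$, $\|\sigma-P\sigma P\|_1\le2\sqrt{\tr\sigma(1-P)}$.
\item \emph{Information and disturbance.} If $\mc M$ is a channel and $\|\tr_R\mc M-\Ad V\|_\diamond\le\delta$ for an isometry $V$, then $\|\mc M-\Ad V\otimes\omega_R\|_\diamond\le2\sqrt\delta$ for some state $\omega_R$.
\end{itemize}

\subsection{Formal description}
The canonical purification of $\rho_{AB}$ is the operator $\sqrt{\rho_{AB}}$, regarded as a unit vector on $ABB^*A^*$.
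The reflected entropy is the entropy $S(AA^*)$ of this vector \cite{df}, and the Markov gap is
\[
h(\rho)=S(AA^*)-I(A:B).
\]
The symmetry between starred and unstarred systems gives \cite{df,hps}
\begin{equation}
h(\rho)=I(A:B^*|B)=I(B:A^*|A).\label{cmi}
\end{equation}

More generally, place parties $A,B,C,D$ around a ring in this order.
Every pure state has $I(A:C|B)=I(A:C|D)$ and $I(B:D|A)=I(B:D|C)$.
The condition
\begin{equation}
I(A:C|B)\le\eps,\qquad I(B:D|A)\le\eps\label{ring}
\end{equation}
is therefore invariant under all eight symmetries of the ring.

\subsection{Relationship to almost-idempotent channels}
Our main external input is the following theorem of Kitaev \cite[Sec.~1.2]{kitaev}, stated here for channels instead of their adjoints.

\begin{kitaev}
Let $\mc E$ be a channel on a finite-dimensional system with $\|\mc E^2-\mc E\|_\diamond\le\eta$, where $\eta$ is below a universal constant.
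There are a finite-dimensional algebra $\bigoplus_j\mathrm B(L_j)$ and channels $\Dec$ and $\Enc$, to and from the states of this algebra, such that
\[
\|\Enc\Dec-\mc E\|_\diamond=O(\eta),\qquad\|\Dec\Enc-\mathrm{id}\|_\diamond=O(\eta).
\]
\end{kitaev}

Kitaev also points out that, in the exact setting, extending a system by a recovery map and discarding the extension produces an idempotent channel.
We use a channel of this kind.
However, \eqref{ring} controls it only on one input state, while the factorization theorem requires control on all inputs.
Deleting the bad inputs is not enough, because the remaining inputs may be mapped into the deleted subspace.
Most of our work goes into overcoming this difficulty.

\section{Results}
The exact solutions are the four-party case of the sums of polygon states of \cite{zou}.

\begin{definition}
A unit vector on $ABCD$ is a \emph{sum of square states} if the space of each party $X$ has a subspace $\bigoplus_jX^j_-\otimes X^j_+$ such that the vector equals
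\[
\sum_j\sqrt{p_j}\;\phi_j^{A_+B_-}\otimes\phi_j^{B_+C_-}\otimes\phi_j^{C_+D_-}\otimes\phi_j^{D_+A_-}.
\]
Here $p$ is a probability distribution and $\phi_j^{X_+Y_-}$ is a unit vector in $X^j_+\otimes Y^j_-$.
\end{definition}

Such a vector satisfies \eqref{ring} with $\eps=0$.
Its $AB$ marginal has the form
\begin{equation}
\sigma=\bigoplus_jp_j\,\alpha_j^{A_-}\otimes[\phi_j^{A_+B_-}]\otimes\beta_j^{B_+}.\label{form}
\end{equation}
If $e_j$ is the entanglement entropy of $\phi_j^{A_+B_-}$, then the reflected entropy and the mutual information of $\sigma$ both equal $H(p)+2\sum_jp_je_j$.
Thus $h(\sigma)=0$.

Our first theorem makes no assumption about dimension, rank, or spectrum.

\begin{theorem}\label{thm:gap}
There is a universal $c>0$ such that for every state $\rho_{AB}$ there is a state $\sigma_{AB}$ on the same space with
\[
h(\sigma)=0\qquad\text{and}\qquad\|\rho-\sigma\|_1=O(h(\rho)^c).
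\]
\end{theorem}

It follows from a statement that does not need the symmetry of the canonical purification.

\begin{theorem}\label{thm:ring}
There is a universal $c>0$ such that, for $\eps>0$, every unit vector $\psi$ satisfying \eqref{ring} is within distance $O(\eps^c)$ of a sum of square states on the same spaces.
\end{theorem}

Section~\ref{sec:mod} perturbs $\rho_A$ so that its modular flow becomes periodic.
Section~\ref{sec:res} averages over this flow to build a reversible channel that is almost idempotent on $\psi$.
Section~\ref{sec:all} makes the channel almost idempotent on all inputs.
Section~\ref{sec:rec} factorizes it and splits the four parties.

\section{Modular flows}\label{sec:mod}
Fix $\psi$ satisfying \eqref{ring}, with $\eps$ below a universal constant, and write $\rho_X$ for its marginals.
For now, assume that all one-party and two-party marginals are invertible.
Let $Z=CD$.

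We write $x\approx y$ if $\|x-y\|=O(\eps^{c'})$ for some universal $c'>0$.
The norm is Euclidean for vectors, the trace norm for states, and the diamond norm for channels.
Only a bounded number of these relations are ever chained together.

Let $\mc U^X_t=\Ad\rho_X^{it}$.
For adjacent parties $X,Y$, the rotated Petz channel is
\[
\mc R_t^{X\to XY}=\Ad\big(\rho_{XY}^{1/2+it}\rho_X^{-1/2-it}\big),
\]
where the input is first tensored with the identity on $Y$.
The next lemma uses the interpolation method of \cite{wilde,junge}, keeping the information from both boundary lines.

\begin{lemma}\label{lem:mod}
There is a set $\Omega=-\Omega\subseteq[-2,2]$ of measure at least $7/2$ such that, for $t\in\Omega$ and any three consecutive parties $X',X,Y$ in either direction,
\begin{equation}
\|\mc R_t^{X\to XY}(\rho_{X'X})-\rho_{X'XY}\|_1=O(\sqrt\eps).\label{rec}
\end{equation}
If $X,Y$ are adjacent parties, or are any two of $A,B,Z$, then for all real $t$,
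\begin{equation}
\|\mc U^X_t(\rho_{XY})-\mc U^Y_t(\rho_{XY})\|_1=O\big((1+|t|)\sqrt\eps\big).\label{flow}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $g(z)=\rho_{AB}^z\rho_B^{-z}\rho_{BC}^z\rho_D^{-z}\psi$.
For $z=it$ this is a unit vector.
For $z=\frac12+it$, the $ABC$ marginal of $\rho_D^{-z}\psi$ is a projection, so
\begin{equation}
\tr_D[g(z)]\le\mc R_t^{B\to AB}(\rho_{BC})\label{dom}
\end{equation}
and $\|g(z)\|\le1$.
Hence $w(z)=1-\operatorname{Re}\langle\psi,g(z)\rangle$ satisfies $2w\ge\|g-\psi\|^2$ on both lines.
It is bounded and harmonic between them, so for $0<x<\frac12$,
\[
w(x)=\int_{\mathbb R}\left(\frac{w(it)\sin2\pi x}{\cosh2\pi t-\cos2\pi x}+\frac{w(\frac12+it)\sin2\pi x}{\cosh2\pi t+\cos2\pi x}\right)dt.
\]
We have $w(0)=0$ and $\partial_xw(0)=S(AB)+S(BC)-S(B)-S(D)=I(A:C|B)$.
Dividing by $x$ and applying Fatou's lemma gives
\[
\int_{\mathbb R}\big(w(it)+w(\tfrac12+it)\big)\frac{\pi\,dt}{\cosh^2\pi t}\le\eps.
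\]
By Markov's inequality, we can choose $\Omega$ so that $g(it)$ and $g(\frac12+it)$ are within $O(\sqrt\eps)$ of $\psi$ for all $t\in\Omega$ and all eight labelings of the ring.
The right side of \eqref{dom} has trace one, so \eqref{rec} follows.

Let $t\in\Omega$ and $\varphi=\rho_{BC}^{it}\psi=\rho_{AD}^{it}\psi$.
The estimate for $g(it)$ says that $\rho_B^{-it}\rho_D^{-it}\varphi$ is within $O(\sqrt\eps)$ of $\rho_{AB}^{-it}\psi$.
Exchanging $A$ with $B$ and $C$ with $D$ shows the same for $\rho_A^{-it}\rho_C^{-it}\varphi$.
Comparing their $BC$ marginals gives \eqref{flow} at time $-t$ for the pair $B,C$, and by symmetry for every adjacent pair.
For each $|t|\le1$ there is an $s$ with $s,s+t\in\Omega$.
The left side of \eqref{flow} is even and subadditive in $t$, so the bound extends to all $t$.

For the pair $A,Z$, take $|t|\le1$ and the same $s$.
Up to errors $O(\sqrt\eps)$, each state in the following list equals the next:
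\[
\mc U^Z_t(\rho_{AZ}),\qquad
\mc U^Z_t\mc R_s^{D\to Z}(\rho_{AD})=\mc R_{s+t}^{D\to Z}\mc U^D_t(\rho_{AD}),\qquad
\mc U^A_t\mc R_{s+t}^{D\to Z}(\rho_{AD}),\qquad
\mc U^A_t(\rho_{AZ}).
\]
Subadditivity again handles larger $t$.
The pair $B,Z$ is symmetric.
\end{IEEEproof}

The error in \eqref{flow} grows with $t$, so we cannot average over the whole flow.
We first make the flow periodic.
Subtracting the logarithm of a unitary for this purpose is a device from Haagerup's reduction method \cite{hjx}, and the random branch cut below is a form of Connes' spectral averaging \cite{connes}.
Here the correction has two terms, one for each neighbor of $A$.

\begin{lemma}\label{lem:per}
Let $\ell=\eps^{-1/20}$.
There is an invertible state $\tau\approx\rho_A$ such that $\Ad\tau^{i\ell}=\mathrm{id}$ and, uniformly for $0\le s\le\ell$,
\[
\tau^{is}\psi\approx\big(u_B(s)\otimes u_Z(s)\big)\psi
\]
for some unitaries $u_B(s)$ on $B$ and $u_Z(s)$ on $Z$.
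\end{lemma}
\begin{IEEEproof}
Let $\kappa=(\ell\sqrt\eps)^{1/2}$ and $t=\ell/2$, and write $\simeq$ for equality up to $O(\kappa)$.
By \eqref{flow} and Uhlmann's theorem, there are unitaries on $A$, $B$, and $Z$ with
\[
w_A\psi\simeq\rho_B^{it}\rho_Z^{-it}\psi,\qquad
w_B\psi\simeq\rho_A^{it}\rho_Z^{-it}\psi,\qquad
w_Z\psi\simeq\rho_A^{it}\rho_B^{-it}\psi.
\]
Define $r=\rho_A^{it}w_A$ and $q=w_A^*\rho_A^{it}$ on $A$, $r'=\rho_B^{it}w_B$ on $B$, and $q'=w_Z\rho_Z^{it}$ on $Z$.
Then $r\psi\simeq r'\psi$.
Because $w_A^*\psi\simeq\rho_B^{-it}\rho_Z^{it}\psi$, we also have $q\psi\simeq\rho_B^{it}w_Zw_A^*\psi\simeq q'\psi$.
Therefore
\begin{equation}
\rho_A^{i\ell}\psi=rq\psi\simeq r'q'\psi.\label{period}
\end{equation}

Choose a branch of the argument with values in $[\theta,\theta+2\pi)$, where $\theta$ is uniform in $[-2\pi,0)$.
Two points of the circle at arc distance $d$ are separated by the cut with probability $d/2\pi$, so the mean squared difference of their arguments is $O(d)$.
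Apply this to the joint spectral distribution of the commuting unitaries $r,r'$ in $\psi$.
For some branch, $\|(\arg r-\arg r')\psi\|=O(\sqrt\kappa)$.
Choose a branch for $q,q'$ in the same way, and set
\[
k=\arg r+\arg q,\qquad k'=\arg r'+\arg q'.
\]
Then $\|k\|\le4\pi$ and $\|(k-k')\psi\|=O(\sqrt\kappa)$.

Write $\psi=\sum_a\lambda_ae_a\otimes f_a$ in Schmidt form across $A|BZ$.
The coefficient of $e_a\otimes f_b$ in $(k-k')\psi$ is $m_{ab}=k_{ab}\lambda_b-\lambda_ak'_{ba}$.
Since $\lambda_bm_{ab}-\lambda_a\overline{m_{ba}}=k_{ab}(\lambda_b^2-\lambda_a^2)$, we have
\[
|k_{ab}|\,|\lambda_a-\lambda_b|\le\max(|m_{ab}|,|m_{ba}|).
\]
Also $|x^{-2is}-1|\le4(1+|s|)|x-1|$ for all $x>0$.
Taking $x=\lambda_a/\lambda_b$ and summing squares gives
\begin{equation}
\|(\rho_A^{-is}k\rho_A^{is}-k')\psi\|=O(\ell\sqrt\kappa)=O(\eps^{1/16}),\qquad0\le s\le\ell.\label{slow}
\end{equation}

Let $G=\log\rho_A-k/\ell$.
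The derivative in $s$ of $e^{-isG}\rho_A^{is}e^{-isk'/\ell}\psi$ has norm equal to $1/\ell$ times the left side of \eqref{slow}.
Thus
\begin{equation}
e^{isG}\psi\approx e^{-isk'/\ell}\rho_A^{is}\psi,\qquad0\le s\le\ell.\label{duh}
\end{equation}
In particular, \eqref{period} gives $e^{i\ell G}\psi\approx\psi$.

Obtain $\tilde G$ by rounding each eigenvalue $x$ of $G$ to a nearest multiple $\tilde x$ of $2\pi/\ell$.
For $0\le s\le\ell$ we have $|e^{isx}-e^{is\tilde x}|\le\frac\pi2|e^{i\ell x}-1|$, so $e^{is\tilde G}\psi\approx e^{isG}\psi$.
Set $\tau=e^{\tilde G}/\tr e^{\tilde G}$.
From $\|\tilde G-\log\rho_A\|\le5\pi/\ell$ we get $\|\log\tau-\log\rho_A\|\le10\pi/\ell$, and Pinsker's inequality gives $\tau\approx\rho_A$.

Finally, \eqref{flow} and Uhlmann's theorem show that $\rho_A^{is}\psi\approx\rho_B^{is}w\psi$ for a unitary $w$ on $Z$.
The operator $e^{-isk'/\ell}$ is a product of unitaries on $B$ and $Z$, so \eqref{duh} has the required form.
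\end{IEEEproof}

\section{A resampling channel}\label{sec:res}
In a sum of square states, consider the channel on $A$ that reads $j$ and replaces $A_+$ by a fresh copy of its marginal.
It preserves $\rho_{AZ}$, and its whole output can be prepared without access to $B$.
Accordingly, call a channel $\mc E$ on $A$ \emph{resampling} if
\begin{equation}
\mc E(\rho_{AZ})\approx\rho_{AZ}\qquad\text{and}\qquad\mc E([\psi])\approx\mc G(\rho_{AZ})\label{res}
\end{equation}
for some channel $\mc G:Z\to BZ$.
Channels on different systems commute, so these conditions imply
\begin{equation}
\mc E^2([\psi])\approx\mc G\mc E(\rho_{AZ})\approx\mc G(\rho_{AZ})\approx\mc E([\psi]).\label{idem}
\end{equation}

Call $\mc E$ \emph{$\tau$-reversible} if it commutes with every $\Ad\tau^{is}$ and the form $\tr(\tau^{1/2}X\tau^{1/2}\mc E^*(Y))$ is symmetric in $X$ and $Y$.
Taking $Y=1$ shows that such a channel fixes $\tau$.

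\begin{lemma}\label{lem:res}
For the state $\tau$ of Lemma~\ref{lem:per}, there is a $\tau$-reversible resampling channel.
\end{lemma}
\begin{IEEEproof}
Fix $t\in\Omega$ and define
\[
\mc P_t=\tr_B\mc R_t^{A\to AB}\mc U^A_t,\qquad\mc F=\mc P_t\mc P_{-t}.
\]
These channels fix $\rho_A$.
By \eqref{rec}, $\tr_B\mc R_{\pm t}^{A\to AB}$ nearly fixes $\rho_{AD}$, and hence nearly fixes $\rho_{AZ}\approx\mc R_t^{D\to Z}(\rho_{AD})$.
Then \eqref{flow} gives $\mc P_{\pm t}(\rho_{AZ})\approx\mc U^Z_{\pm t}(\rho_{AZ})$, so $\mc F(\rho_{AZ})\approx\rho_{AZ}$.

We can write $\mc F=\tr_{\hat B}\mc M$, where $\hat B$ is a copy of $B$ and $\mc M(\rho_A)=\rho_{A\hat B}$.
The state $\mc M([\psi])$ extends $\rho_{A\hat B}$, so it can be obtained from the purification $\psi_{A\hat BZ}$ by a channel $Z\to BZ$.
Tracing out $\hat B$ gives the second condition in \eqref{res} with no error.
Thus $\mc F$ is resampling.

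Next we change the fixed state to $\tau$, using a construction from \cite{dr}.
Let $\Delta=(\rho_A-\tau)_+$ and $M=\tau^{1/2}(\tau+\Delta)^{-1/2}$.
Then $M$ is a contraction, $M\rho_AM^*\le\tau$, and
\[
\tr\big((1-\operatorname{Re}M)\rho_A\big)\le\tr\big((1-\operatorname{Re}M)(\tau+\Delta)\big)
=1+\tr\Delta-\tr\big(\tau^{1/2}(\tau+\Delta)^{1/2}\big)\le\tr\Delta.
\]
So $M\psi\approx\psi$.
Let $\Lambda(X)=MXM^*+\tr((1-M^*M)X)\,\omega$, where $\omega$ is the normalization of $\tau-M\rho_AM^*$, or any state if that operator is zero.
Then $\Lambda(\rho_A)=\tau$.

If a channel $\mc N$ maps an invertible state $\alpha$ to an invertible state $\beta$, its Petz transpose is the channel $\mc N^\dagger=\Ad\alpha^{1/2}\circ\mc N^*\circ\Ad\beta^{-1/2}$.
The transpose $\Lambda^\dagger$ has a Kraus operator $M'$ with $M'\tau^{1/2}=(M\rho_A^{1/2})^*$.
Since $\|\tau^{1/2}-\rho_A^{1/2}\|_2^2\le\|\tau-\rho_A\|_1$, we get $M'\psi\approx\psi$.
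Consequently both $\Lambda$ and $\Lambda^\dagger$ nearly fix $[\psi]$, and therefore every extension of $\rho_A$.
It follows that $\mc F'=\Lambda\mc F\Lambda^\dagger$ is resampling.

Direct substitution gives $\mc P_t^\dagger=\mc P_{-t}$.
Thus $\mc F'=\mc N\mc N^\dagger$ with $\mc N=\Lambda\mc P_t$, and
\[
\tr\big(\tau^{1/2}X\tau^{1/2}\mc F'^*(Y)\big)=\tr\big(\rho_A^{1/2}\mc N^*(X)\rho_A^{1/2}\mc N^*(Y)\big)
\]
is symmetric.

Let $\mc F_s=\Ad\tau^{is}\circ\mc F'\circ\Ad\tau^{-is}$ for $0\le s\le\ell$, and let $u=u_B\otimes u_Z$ be given by Lemma~\ref{lem:per}.
Then $\mc F_s([\psi])\approx\Ad(\tau^{is}u^*)\mc F'([\psi])$ and $\Ad\tau^{is}(\rho_{AZ})\approx\Ad u_Z(\rho_{AZ})$.
Hence $\mc F_s$ satisfies \eqref{res} uniformly in $s$, with $\mc G$ replaced by $\Ad u^*\circ\mc G\circ\Ad u_Z$.
The channels satisfying \eqref{res} with a given error form a compact convex set.
So $\mc E=\frac1\ell\int_0^\ell\mc F_s\,ds$ is resampling.
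Averaging preserves the symmetry of the form, and periodicity makes $\mc E$ commute with every $\Ad\tau^{is}$.
\end{IEEEproof}

\section{From one input to all inputs}\label{sec:all}
This section concerns an arbitrary reversible channel and does not use the ring.

\begin{lemma}\label{lem:all}
There is a universal $c_0>0$ with the following property.
Let $\tau$ be an invertible state with purification $\varphi$, and let $\mc E$ be $\tau$-reversible with $\|(\mc E^2-\mc E)([\varphi])\|_1\le\delta$, where $\delta>0$.
Then there is a channel $\mc E'$ such that
\[
\|\mc E'^2-\mc E'\|_\diamond=O(\delta^{c_0}),\qquad\|(\mc E'-\mc E)([\varphi])\|_1=O(\delta^{c_0}).
\]
\end{lemma}
\begin{IEEEproof}
We construct a subspace that carries most of $\tau$, contains only good inputs, and is nearly preserved by $\mc E$.
We may assume that $\gamma=\delta^{1/4}$ is small.
Let $\Phi=\mc E^*$, let $V$ be a Stinespring isometry of $\mc E$, and write $\tau(X)=\tr\tau X$.
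Let $\mc A$ be the algebra of operators commuting with $\tau$.
On $\mc A$, the functional $\tau$ is a faithful trace.
Reversibility gives $\Phi(\mc A)\subseteq\mc A$ and $\tau(X\Phi(Y))=\tau(Y\Phi(X))$ for $X,Y\in\mc A$.
States and vectors below may include an arbitrary reference system.

\emph{Step 1: An operator that measures the defect.}
By Uhlmann's theorem, $\mc E$ and $\mc E^2$ have Stinespring isometries with $\|(V_1-V_2)\varphi\|^2\le\delta$.
Then $Q=(V_1-V_2)^*(V_1-V_2)$ satisfies $\tau(Q)\le\gamma^4$ and
\[
\|(\mc E^2-\mc E)(\sigma)\|_1^2\le4\tr\sigma Q\qquad\text{for every state }\sigma.
\]
The same two bounds hold for each $\tau^{is}Q\tau^{-is}$.
They are linear in $Q$, so by taking the long-time average we may assume $Q\in\mc A$.
Put $K=\gamma^{-2}\sum_{n\ge0}(1+\gamma)^{-n}\Phi^n(Q)$.
Then
\[
Q\le\gamma^2K,\qquad\Phi(K)\le(1+\gamma)K,\qquad\tau(K)\le2\gamma.
\]

\emph{Step 2: A variational problem.}
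Choose $Y\in\mc A$ with $0\le Y\le1$ to minimize
\[
J(Y)=\tfrac23\tau(Y)-\tfrac12\tau(Y\Phi(Y))+\tau((1-Y)K).
\]
By the trace property, $\frac16\tau(Y)\le J(Y)\le J(0)\le2\gamma$.
Set $W=\Phi(Y)+K$ and $T=1+W$.
The derivative of $J$ at $Y$ in direction $X$ is $\tau(X(\frac23-W))$.
Optimality therefore forces $Y\ge\one[W>\frac23]$, so
\begin{equation}
\Phi(\one[W>\tfrac23])\le W,\qquad\tau(\one[W>\tfrac23])\le12\gamma.\label{var}
\end{equation}
By Step 1 and $2\sqrt x\le1+x$,
\begin{equation}
\|(\mc E^2-\mc E)(\sigma)\|_1\le\gamma\tr\sigma T.\label{def}
\end{equation}
In particular, $\Phi^2(X)-\Phi(X)\le\gamma T$ for every Hermitian contraction $X$.
Taking $X=Y$ and using the bound on $\Phi(K)$ gives $\Phi(T)\le(1+2\gamma)T$.

\emph{Step 3: Polynomials in $T^{-1}$ nearly commute with $V$.}
Let $M=T^{-1}$ and $N=MV-VM$.
Then
\[
N^*N\le N^*TN=\Phi(M)-2M+M\Phi(T)M\le\Phi(M)-M+2\gamma.
\]
Applying $\Phi$ gives $\Phi(N^*N)\le3\gamma T$.
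In other words,
\begin{equation}
\|(MVV-VMV)v\|^2\le3\gamma\langle v,Tv\rangle\qquad\text{for every }v,\label{move}
\end{equation}
where each application of $V$ creates a new environment.
Both $M$ and $V$ are contractions, and each multiplies $\langle v,Tv\rangle$ by at most $2$.

Let $P=\one[W\le0.8]$ and let $v$ be a unit vector with $Pv=v$.
Let $0\le k\le m$ and $n\in\{m,m+1\}$.
Both words $M^kV^{n+1}$ and $VM^kV^n$ can be turned into $V^{n+1-k}(MV)^k$ by at most $k(n+1)$ substitutions $MVV\to VMV$, moving the rightmost $M$ first.
By \eqref{move},
\begin{equation}
\|(M^kV-VM^k)V^nv\|\le e^{O(m)}\sqrt\gamma.\label{mono}
\end{equation}

For $I=[0.75,0.85]$ or $I=[0,0.8]$, define the Bernstein polynomial
\[
b_I=\sum_{1\le k\le m:\ m/k-1\in I}\binom mkM^k(1-M)^{m-k}.
\]
Its coefficients in powers of $M$ have absolute values summing to at most $3^m$.
By Hoeffding's inequality, as a function of $W$ it differs from the indicator of $I$ by at most $2e^{-c_1m}$, except within $0.02$ of a positive endpoint of $I$.
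Here $c_1>0$ is universal.
Take $m=\lceil c_2\log(1/\gamma)\rceil$ with $c_2$ small.
Then there is a universal $0<c_3\le\frac12$ such that, with $\zeta=\gamma^{c_3}$, this approximation error is $O(\zeta)$ and \eqref{mono} gives
\begin{equation}
\|(b_IV-Vb_I)V^nv\|=O(\zeta).\label{poly}
\end{equation}

\emph{Step 4: A gap in the distribution of $W$.}
Let $b=b_{[0.75,0.85]}$ and $y=\one[W\le0.9]\,bV^nv$.
Then $y$ is within $O(\zeta)$ of $bV^nv$, so $Vy$ is within $O(\zeta)$ of $bV^{n+1}v$.
Hence $\|\one[W\le\frac23]Vy\|=O(\zeta)$.
On the other hand, \eqref{var} gives
\[
\|\one[W>\tfrac23]Vy\|^2\le\langle y,Wy\rangle\le0.9\|y\|^2.
\]
Since $V$ is an isometry, $\|y\|=O(\zeta)$.
Thus $\|\one[0.78\le W\le0.82]V^nv\|=O(\zeta)$ for both $n=m$ and $n=m+1$.
On these two vectors, $b_{[0,0.8]}$ therefore agrees with $P$ up to $O(\zeta)$.
With $\xi=V^mv$, \eqref{poly} now gives $\|(PV-VP)\xi\|=O(\zeta)$, and so
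\begin{equation}
\|(1-P)VP\xi\|=O(\zeta).\label{leak}
\end{equation}

\emph{Step 5: A nearly invariant subspace.}
Let $F=P\Phi(1-P)P$ and $\Pi=P\,\one[F\le\zeta]$, so that $P-\Pi\le F/\zeta$.
By the trace property and \eqref{var}, $\tau(F)\le\tau(1-P)\le12\gamma$.
Therefore $\tau(1-\Pi)=O(\sqrt\gamma)$.

Let $v$ be a unit vector with $\Pi v=v$.
By \eqref{def} and telescoping,
\begin{equation}
\|(\mc E^m-\mc E)([v])\|_1\le2m\gamma=O(\zeta).\label{tel}
\end{equation}
We have $\tr((1-P)\mc E([v]))=\langle v,Fv\rangle\le\zeta$, so \eqref{tel} gives $\|(1-P)\xi\|^2=O(\zeta)$.
Also $\|(P-\Pi)\xi\|^2\le\langle\xi,F\xi\rangle/\zeta=O(\zeta)$ by \eqref{leak}.
Adding these bounds and using \eqref{tel} again,
\begin{equation}
\tr\big((1-\Pi)\mc E([v])\big)=O(\zeta).\label{inv}
\end{equation}

Fix a state $\omega$ supported on $\Pi$.
Define $\mc C(X)=\Pi X\Pi+\tr((1-\Pi)X)\,\omega$ and $\mc E'=\mc E\mc C$.
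Every output of $\mc C$ is supported on $\Pi$.
So \eqref{inv} and gentle measurement give $\|\mc C\mc E\mc C-\mc E\mc C\|_\diamond=O(\sqrt\zeta)$, while \eqref{def} gives $\|\mc E^2\mc C-\mc E\mc C\|_\diamond=O(\gamma)$.
This proves the first claim.
The second follows from $\tau(1-\Pi)=O(\sqrt\gamma)$ and gentle measurement.
\end{IEEEproof}

\section{Reconstruction}\label{sec:rec}
We need two more lemmas.
The first splits one party.

\begin{lemma}\label{lem:split}
Let $\mu_j$ be unit vectors on $LXY$, let $p$ be a probability distribution, and let $\mc N:X\to JXY$ be a channel with
\[
\sum_jp_j\big\|\mc N(\tr_Y[\mu_j])-[j]\otimes[\mu_j]\big\|_1\le\delta.
\]
Then there are an isometry $V:X\to JX_1X_2$, with $X_1$ a copy of $XY$, and unit vectors $\nu_j$ such that
\[
\sum_jp_j\big\|V\mu_j-|j\rangle\otimes\mu_j^{LX_1}\otimes\nu_j^{X_2Y}\big\|^2\le\delta.
\]
\end{lemma}
\begin{IEEEproof}
Let $V$ be a Stinespring isometry of $\mc N$ with environment $X_2$.
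Then $V\mu_j$ purifies $\mc N(\tr_Y[\mu_j])$.
Apply Uhlmann's theorem, noting that every purification of the pure state $[j]\otimes[\mu_j]$ is a product.
\end{IEEEproof}

The second returns the approximation to the original spaces.

\begin{lemma}\label{lem:back}
Let $V=V_A\otimes V_B\otimes V_C\otimes V_D$ be a product of isometries and let $\psi$ be a unit vector.
If $\|V\psi-\phi\|\le\delta$ for a sum of square states $\phi$, where $\delta>0$, then $\psi$ is within $O(\delta^{1/4})$ of a sum of square states on its own spaces.
\end{lemma}
\begin{IEEEproof}
Assume that $\delta$ is small, and let $d_X$ be the original dimension of party $X$.
The nonzero eigenvalues of the $X$ marginal of $\phi$ are $p_j\lambda_{jk}\lambda'_{jl}$, where $\lambda_{j\cdot}$ and $\lambda'_{j\cdot}$ are the decreasing Schmidt probabilities of the two edges at $X$.
Let $\Sigma_X$ contain the triples $(j,k,l)$ of the $d_X$ largest eigenvalues, with ties broken lexicographically, or all triples if there are fewer.
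The range of $V_X$ carries weight at least $1-\delta^2$, so the triples outside $\Sigma_X$ have total weight at most $\delta^2$.

For each $j$ and each edge, keep the shortest initial segment of Schmidt terms with probability at least $1-\sqrt\delta$.
Let $k_0,l_0$ be the last indices kept at $X$.
If $(j,k_0,l_0)\notin\Sigma_X$, then no triple $(j,k,l)$ with $k\ge k_0$ and $l\ge l_0$ is in $\Sigma_X$, and these triples have weight at least $p_j\delta$.
Delete every $j$ for which this happens at some party.
The deleted labels have probability at most $4\delta$.
After normalization we have a sum of square states $\phi'$ whose $X$ marginal has rank at most $d_X$, and $\|\phi'-V\psi\|=O(\delta^{1/4})$.

Let $M_X$ be the restriction of $V_X^*$ to the support of that marginal.
By the rank bound, $M_X=U_X|M_X|$ for an isometry $U_X$ into the original space.
We have
\[
\|(U_X-M_X)\phi'\|^2\le1-\|M_X\phi'\|^2\le\|\phi'-V\psi\|^2.
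\]
So the sum of square states $(\bigotimes_XU_X)\phi'$ is within $O(\delta^{1/4})$ of $V^*\phi'$, and hence of $\psi$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ring}]
We may assume that $\eps$ is small.
By Lemma~\ref{lem:back}, it is enough to work up to local isometries.
Embed the four parties in spaces of a common dimension.
An arbitrarily small perturbation then makes all one-party and two-party marginals invertible, while \eqref{ring} holds with $2\eps$.
This justifies the assumption of Section~\ref{sec:mod}.

Take $\mc E$ from Lemma~\ref{lem:res}.
The state $\tau$ has a purification $\varphi\approx\psi$, so \eqref{idem} allows us to apply Lemma~\ref{lem:all}.
The factorization theorem, applied to $\mc E'$, gives
\begin{equation}
\Dec\Enc\approx\mathrm{id},\qquad\Enc\Dec([\psi])\approx\mc E([\psi]).\label{fact}
\end{equation}

\emph{Splitting $A$ and $B$.}
Represent the output of $\Dec$ by a classical register $J_A$ holding $j$ and a register $L$ containing each $L_j$.
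Let $V_A:A\to J_ALR$ be a Stinespring isometry of $\Dec$, and write
\[
\Dec(\rho_{AZ})=\sum_jp_j[j]\otimes\mu^j_{LZ}.
\]
Apply the information and disturbance bound to $\Ad V_A\circ\Enc$ on each block $L_j$.
By \eqref{fact}, this channel nearly preserves its input and appends a state $\omega^j_R$, with error uniform in $j$.
Together with \eqref{res}, this gives
\[
V_A\rho_{AZ}V_A^*\approx V_A\Enc\Dec(\rho_{AZ})V_A^*\approx\sum_jp_j[j]\otimes\mu^j_{LZ}\otimes\omega^j_R.
\]
Choose purifications $\omega_j$ and $\mu_j$, with sufficiently large purifying registers $R'$ and $B'$.
By Uhlmann's theorem, some isometry $V_B:B\to J_BR'B'$ satisfies
\begin{equation}
V_AV_B\psi\approx\sum_j\sqrt{p_j}\,|jj\rangle\otimes\omega_j^{RR'}\otimes\mu_j^{LDCB'}.\label{two}
\end{equation}

\emph{Splitting $D$.}
For $t\in\Omega$, equations \eqref{fact}, \eqref{res}, and \eqref{rec} give
\[
\Dec([\psi])\approx\Dec\Enc\Dec([\psi])\approx\mc G\Dec(\rho_{AZ})\approx\mc G\mc R_t^{D\to Z}\Dec(\rho_{AD}).
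\]
Apply $V_B$ to both ends and discard $R'$.
Since the output of $\Dec$ is diagonal in $J_A$, \eqref{two} shows that the left end becomes approximately $\sum_jp_j[jj]\otimes[\mu_j]$.
The right end is a channel on $D$ applied to $\sum_jp_j[j]\otimes\mu^j_{LD}$.
This is the hypothesis of Lemma~\ref{lem:split} with $X=D$ and $Y=CB'$.
The terms with different $j$ are orthogonal, so we obtain
\begin{equation}
V_AV_BV_D\psi\approx\sum_j\sqrt{p_j}\,|jjj\rangle\otimes\omega_j^{RR'}\otimes\mu_j^{LD_1}\otimes\nu_j^{B'CD_2}.\label{three}
\end{equation}

\emph{Splitting $C$.}
Start from $\mc R_t^{C\to CD}(\rho_{BC})\approx\rho_{BCD}$, apply $V_B$ and $V_D$, and discard $R'$ and $D_1$.
By \eqref{three}, a channel on $C$ takes $\sum_jp_j[j]_{J_B}\otimes\tr_{D_2}[\nu_j]$ approximately to $\sum_jp_j[jj]\otimes[\nu_j]$.
Apply Lemma~\ref{lem:split} with $B',C,D_2$ in the roles of $L,X,Y$.
The result is
\[
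V_AV_BV_CV_D\psi\approx\sum_j\sqrt{p_j}\,|jjjj\rangle\otimes\omega_j^{RR'}\otimes\nu_j^{B'C_1}\otimes\chi_j^{C_2D_2}\otimes\mu_j^{LD_1},
\]
and the right side is a sum of square states.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap}]
If $h(\rho)=0$, take $\sigma=\rho$.
Otherwise, by \eqref{cmi}, the canonical purification satisfies \eqref{ring} with $C=B^*$, $D=A^*$, and $\eps=h(\rho)$.
Apply Theorem~\ref{thm:ring} and trace out $C$ and $D$.
The resulting state has the form \eqref{form}.
\end{IEEEproof}

\section{Consequences and limits of the bound}
Both conditions in \eqref{ring} are needed.
Purifying the examples of \cite{csw} gives vectors with $I(A:C|B)\to0$ that stay at constant distance from all sums of square states.

Our exponent $c$ is small, and we have not determined the best one.
In Theorem~\ref{thm:gap} it cannot exceed $\frac12$.
To see this, take two uniform classical bits that agree with probability $(1+\theta)/2$.
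The nonzero eigenvalues of the $AA^*$ marginal are $(1\pm\sqrt{1-\theta^2})/2$, so $h=O(\theta^2\log(1/\theta))$ as $\theta\to0$.
By \cite{zou}, a state with zero gap has the form \eqref{form}, and such a state has full rank only if it is a product.
The distance to the states with zero gap is therefore of order $\theta$.

\subsection{Bound entanglement}
Jin, Liu, and Fan showed that a state with zero Markov gap cannot be bound entangled \cite{jin}.
For states with positive partial transpose, Theorem~\ref{thm:gap} makes this quantitative.

\begin{lemma}
If $\rho_{AB}$ has positive partial transpose, then it is within trace distance $O(h(\rho)^{c/2})$ of a separable state.
\end{lemma}
\begin{IEEEproof}
Take $\sigma$ of the form \eqref{form} with $\delta=\|\rho-\sigma\|_1=O(h(\rho)^c)$.
Let $\lambda_j$ be the largest Schmidt probability of $\phi_j^{A_+B_-}$.
Consider the test that reads both labels and, if both equal $j$, projects onto $\phi_j^{A_+B_-}$.
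It accepts $\sigma$ with certainty, so it accepts $\rho$ with probability at least $1-\delta$.

Local projections and partial traces preserve positivity of the partial transpose.
A state with this property has overlap at most $\lambda_j$ with $[\phi_j^{A_+B_-}]$, because the partial transpose of that projection has norm $\lambda_j$.
Thus the test accepts $\rho$ with probability at most $\sum_jp_j\lambda_j+\delta$, and $\sum_jp_j(1-\lambda_j)\le2\delta$.
Replacing each $\phi_j^{A_+B_-}$ by its normalized leading Schmidt term gives a separable state within $2\sqrt{2\delta}$ of $\sigma$.
\end{IEEEproof}

\end{document}
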